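\documentclass[11pt,a4paper]{article}
\usepackage{amsthm,amsmath,amssymb,amsfonts}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand*{\R}{\mathbb{R}}
\newcommand*{\N}{\mathbb{N}}
\newcommand*{\rk}{\mathrm{rk}}
\newcommand*{\tr}{\mathrm{tr}}
\newcommand*{\stab}{\mathrm{Stab}}
\newcommand*{\F}{\mathcal{F}}
\newcommand*{\PP}{\mathcal{P}}

\title{An elementary proof of the rank formula for edge connection matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
Regts proved that the $k$-th edge connection matrix of a real vertex model has rank equal to the dimension of the space of $k$-tensors fixed by the orthogonal stabilizer of the model.
We give a short proof that needs only linear algebra, compactness and integration of polynomials over a Euclidean ball.
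It uses no result from invariant theory, and it yields the First Fundamental Theorem for the orthogonal group as a special case.
\\[.5cm]
\textbf{Keywords:} Edge connection matrix; vertex model; invariant tensor; orthogonal group; Wick's formula.
\end{abstract}

\section{Introduction}
Graphs in this paper are finite and possibly empty. They may have loops, multiple edges and \emph{circles}, which are edges without vertices.
We write $\N=\{0,1,2,\ldots\}$ and $[k]=\{1,\ldots,k\}$.
Fix a positive integer $n$, and put $V:=\R^n$ and $R:=\R[x_1,\ldots,x_n]$.

A \emph{vertex model} \cite{HJ} is a map $h:\N^n\to\R$. We identify it with the linear function on $R$ that sends the monomial $x^\alpha$ to $h(\alpha)$.
Its \emph{partition function} assigns to a graph $G$ the number
\begin{equation}
p_h(G):=\sum_{\psi:EG\to[n]}\ \prod_{v\in VG}h\Big(\prod_{e\in\delta(v)}x_{\psi(e)}\Big),
\end{equation}
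where $\delta(v)$ lists the edges at $v$, with loops listed twice. In particular, each circle contributes a factor $n$.

A \emph{$k$-fragment} is a graph with $k$ distinguished vertices of degree one, its \emph{open ends}, which carry the labels $1,\ldots,k$. The $k$-fragments form the set $\F_k$.
From $F,H\in\F_k$ we obtain a graph $F*H$ by gluing, for each $i$, the two open ends labeled $i$: these ends disappear and their edges merge.
The \emph{$k$-th edge connection matrix} of $p_h$ has entries
\begin{equation}
M_{p_h,k}(F,H):=p_h(F*H)\qquad(F,H\in\F_k).
\end{equation}

The orthogonal group $O(n)$ acts on polynomials by $(Uq)(v):=q(U^{-1}v)$, and on vertex models by $(Uh)(q):=h(U^{-1}q)$.
Let $\stab(h):=\{U\in O(n)\mid Uh=h\}$.
For any matrix $X\in\R^{n\times n}$ and any $t\in V^{\otimes k}$ we abbreviate $X^{\otimes k}t$ to $Xt$.
The tensors $t$ with $Ut=t$ for all $U\in\stab(h)$ form the space $(V^{\otimes k})^{\stab(h)}$.
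Our aim is a simpler proof of the following theorem, which settled a question of Szegedy \cite{Szegedy}.

\begin{theorem}[Regts \cite{Regts}]\label{thm:main}
For every $h:\N^n\to\R$ and every $k\in\N$,
\begin{equation}
\rk(M_{p_h,k})=\dim(V^{\otimes k})^{\stab(h)}.
\end{equation}
\end{theorem}

Section 2 compares our argument with the earlier ones.
Section 3 attaches a tensor to each fragment and reduces Theorem \ref{thm:main} to the statement that these tensors span the invariants (Theorem \ref{thm:span}).
Section 4 proves that statement.

\section{Related work}
No result cited in this section is assumed later on.
The proof in \cite{Regts} checks the hypotheses of the following theorem, in which $\stab(A)$ is the group of orthogonal matrices fixing every element of $A$.

\begin{theorem}[Schrijver \cite{Sch}]\label{thm:sch}
If a graded subalgebra $A$ of $T(V):=\bigoplus_kV^{\otimes k}$ contains $\sum_ie_i\otimes e_i$ and is closed under contractions, then $A=T(V)^{\stab(A)}$.
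\end{theorem}

Young's extension to arbitrary sets of real tensors \cite{Young} rests on the same theorem.
Schrijver's argument, written for the unitary group, has three inputs: the Stone--Weierstrass theorem on a space of cosets, Haar measure, and Weyl's First Fundamental Theorem (FFT).
Draisma and Regts \cite{DR} prove an analogue of Theorem \ref{thm:main} over algebraically closed fields of characteristic zero. They use regular functions on a closed orbit, the Reynolds operator, and again the FFT.
One can also view Theorem \ref{thm:sch} as a case of Tannaka--Krein duality. Malacarne \cite{Mal} gives a short algebraic proof of Woronowicz's form of this duality; it produces a compact quantum group, which then has to be identified with a group of matrices.

From Schrijver we take the idea of multiplying an invariant tensor by suitable polynomials in the entries of a matrix and then averaging.
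The difference is that we average over a \emph{ball in the space of all matrices} instead of a group.
This average can be computed in a few lines, so neither Haar measure nor the FFT is needed.
Leaving the group costs nothing, because orthogonality is itself the condition that the tensor of one particular fragment is fixed.
Moreover, we only need the sign of an integral, so the powers of a single polynomial replace the coset space and the Stone--Weierstrass theorem.

The separate ingredients are known.
The framework of Section 3, the statement of Theorem \ref{thm:span} and, in essence, Lemma \ref{lem:stab} come from \cite{Regts}.
Lemma \ref{lem:wick} is the Isserlis--Wick formula \cite{Iss} with a ball in place of a Gaussian, and its proof by polarization is standard (see for instance \cite[Lemma A.1]{Ghosh}).
Concentrating an integral by powers of a polynomial is the device in Landau's proof of the Weierstrass approximation theorem \cite{Landau}.
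Other analytic proofs of the FFT were given by Dahlqvist \cite{Dahl}, with Brownian motion on the group, and by Mendes and Radeschi \cite{MR}, with algebras of polynomials closed under the Laplacian. The latter also pass from a separation property to a generation property, as we do here.

\section{Framework and preliminaries}
Let $e_1,\ldots,e_n$ be the standard basis of $V$.
We give $V^{\otimes k}$ the inner product for which the tensors $e_\phi:=e_{\phi(1)}\otimes\cdots\otimes e_{\phi(k)}$, with $\phi:[k]\to[n]$, are orthonormal.

Fix a vertex model $h$. For $F\in\F_k$, let $EF$ consist of all edges of $F$, and $VF$ of the vertices other than the open ends.
For a coloring $\psi:EF\to[n]$, write $\psi(i)$ for the color of the edge at open end $i$. The \emph{tensor of $F$} is
\begin{equation}
p_h(F):=\sum_{\psi:EF\to[n]}\ \prod_{v\in VF}h\Big(\prod_{e\in\delta(v)}x_{\psi(e)}\Big)\ e_{\psi(1)}\otimes\cdots\otimes e_{\psi(k)}.
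\end{equation}
When $k=0$ this is the partition function.

Let $F\otimes H$ denote the disjoint union of two fragments, with the open ends of $H$ numbered after those of $F$. The two parts are colored independently, so
\begin{equation}\label{eq:product}
p_h(F\otimes H)=p_h(F)\otimes p_h(H).
\end{equation}
For $F\in\F_{k+l}$ and $H\in\F_l$, let $F*H\in\F_k$ arise by gluing open end $k+i$ of $F$ to open end $i$ of $H$, for all $i\in[l]$.
A coloring of $F*H$ is a pair of colorings of $F$ and $H$ that agree at the glued ends, so
\begin{equation}\label{eq:glue}
\langle p_h(F*H),t\rangle=\langle p_h(F),t\otimes p_h(H)\rangle\qquad(t\in V^{\otimes k}).
\end{equation}

A \emph{matching} is a fragment in which every vertex is an open end and there are no circles.
Let $\PP_m$ be the set of matchings in $\F_m$; they correspond to the partitions of $[m]$ into pairs. For $P\in\PP_m$ we have
\begin{equation}\label{eq:matching}
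\langle p_h(P),e_\phi\rangle=\prod_{ij\in P}\delta_{\phi(i),\phi(j)}.
\end{equation}

Gluing all open ends in \eqref{eq:glue} gives $p_h(F*H)=\langle p_h(F),p_h(H)\rangle$ for $F,H\in\F_k$.
Thus $M_{p_h,k}$ is a real Gram matrix, and its rank is the dimension of the span of the tensors $p_h(F)$.
So Theorem \ref{thm:main} is a consequence of the next theorem.

\begin{theorem}\label{thm:span}
The tensors $p_h(F)$, with $F\in\F_k$, span $(V^{\otimes k})^{\stab(h)}$.
\end{theorem}

\section{A proof of Theorem \ref{thm:span}}
We first describe $\stab(h)$ as a subset of the space of all matrices.

\begin{lemma}\label{lem:stab}
A matrix $X\in\R^{n\times n}$ belongs to $\stab(h)$ if and only if $Xp_h(F)=p_h(F)$ for every fragment $F$.
\end{lemma}

\begin{proof}
The one-edge matching $J\in\PP_2$ has tensor $\sum_ie_i\otimes e_i$, which is fixed by $X$ exactly when $XX^T=I$.
So we may assume that $X\in O(n)$.
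Then $X$ fixes the tensor of every matching, as this is a tensor power of $p_h(J)$ with its factors permuted.

Let $S_d$ be the \emph{star}, one vertex joined to $d$ open ends.
For $s\in V^{\otimes d}$, let $\hat s\in R$ be the polynomial $v\mapsto\langle s,v^{\otimes d}\rangle$.
Then $\langle p_h(S_d),s\rangle=h(\hat s)$, and $s\mapsto\hat s$ commutes with the action of $O(n)$. Hence $\langle Xp_h(S_d),s\rangle=(Xh)(\hat s)$.
Every monomial is of the form $\hat s$, so $X$ fixes the tensors of all stars if and only if $Xh=h$.

Finally, every fragment can be written as $P*H$, where $H$ is a product of one star for each vertex and one copy of $J$ for each circle, and $P$ is a matching.
If the orthogonal matrix $X$ fixes the tensors of the stars, then it fixes $p_h(H)$ by \eqref{eq:product}, and therefore $p_h(P*H)$ by \eqref{eq:glue}.
\end{proof}

Regard $\R^{n\times n}$ as a Euclidean space, with $\langle X,Y\rangle:=\tr(X^TY)$ and the usual volume $dX$.
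Let $K$ be a closed ball centered at $0$ that has the identity matrix $I$ in its interior.

\begin{lemma}\label{lem:wick}
For each $m\in\N$ there is a constant $c_m$ such that, for all $w\in V^{\otimes m}$,
\begin{equation}\label{eq:wick}
\int_KXw\,dX=c_m\sum_{P\in\PP_m}\langle p_h(P),w\rangle\,p_h(P).
\end{equation}
\end{lemma}

\begin{proof}
For odd $m$ the integrand is odd and the sum is empty, so let $m$ be even.
As $K$ is a ball, $\int_K\langle X,Y\rangle^m\,dX$ depends only on the length of $Y$. By homogeneity it is a constant times $\langle Y,Y\rangle^{m/2}$.
Substitute $Y=\lambda_1Y_1+\cdots+\lambda_mY_m$ and compare the coefficients of $\lambda_1\cdots\lambda_m$. This gives
\begin{equation}
\int_K\prod_{i=1}^m\langle X,Y_i\rangle\,dX=c_m\sum_{P\in\PP_m}\prod_{ij\in P}\langle Y_i,Y_j\rangle,
\end{equation}
with $c_m$ independent of the $Y_i$.
Now take $Y_i=e_{\phi(i)}e_{\psi(i)}^T$, where $\phi,\psi:[m]\to[n]$.
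The integrand becomes $\langle e_\phi,Xe_\psi\rangle$, and by \eqref{eq:matching} the term of $P$ becomes $\langle p_h(P),e_\phi\rangle\langle p_h(P),e_\psi\rangle$.
This is the $\phi$-coordinate of \eqref{eq:wick} for $w=e_\psi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:span}]
By Lemma \ref{lem:stab}, the tensors $p_h(F)$ with $F\in\F_k$ lie in $(V^{\otimes k})^{\stab(h)}$.
Suppose that they do not span this space. Then it contains a tensor $t\neq0$ orthogonal to all of them. Put
\begin{equation}
f(X):=\langle t,Xt\rangle.
\end{equation}

Let $B$ be the linear span of the polynomials $X\mapsto\langle s,Xp_h(H)\rangle$, where $l\in\N$, $H\in\F_l$ and $s\in V^{\otimes l}$.
It contains the constants (take $H$ empty), and by \eqref{eq:product} it is closed under multiplication.
For any $P\in\PP_{k+l}$, equation \eqref{eq:glue} and the choice of $t$ give $\langle p_h(P),t\otimes p_h(H)\rangle=\langle p_h(P*H),t\rangle=0$.
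So $\int_KXt\otimes Xp_h(H)\,dX=0$ by Lemma \ref{lem:wick}. Taking the inner product with $t\otimes s$, we find that
\begin{equation}\label{eq:zero}
\int_Kf(X)\,b(X)\,dX=0\qquad\text{for all }b\in B.
\end{equation}

We now construct an element of $B$ that violates \eqref{eq:zero}.
On $\stab(h)$ we have $f=\|t\|^2>0$, so the compact set $C:=\{X\in K\mid f(X)\leq0\}$ is disjoint from $\stab(h)$.
By Lemma \ref{lem:stab}, the open sets $\{X\mid Xp_h(H)\neq p_h(H)\}$ cover $C$. Let $H_1,\ldots,H_j$ give a finite subcover. Then
\begin{equation}
r(X):=\sum_{i=1}^j\|Xp_h(H_i)-p_h(H_i)\|^2
\end{equation}
belongs to $B$, vanishes at $I$, and is positive on $C$.
Choose $\varepsilon,L>0$ with $r\geq\varepsilon$ on $C$ and $r\leq L$ on $K$.
The polynomial $q:=1+(\varepsilon-r)/L\in B$ satisfies
\begin{equation}
q\geq0\text{ on }K,\qquad q\leq1\text{ on }C,\qquad q(I)>1.
\end{equation}
Let $N\to\infty$. The functions $fq^N$ are uniformly bounded on $C$ and nonnegative on $K\setminus C$, and they tend to $+\infty$ uniformly on a small ball around $I$.
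Hence $\int_Kfq^N\,dX\to+\infty$. Since $q^N\in B$, this contradicts \eqref{eq:zero}.
\end{proof}

\begin{remark}
For $h=0$, Theorem \ref{thm:span} says that the tensors of matchings span $(V^{\otimes k})^{O(n)}$, which is the FFT for $O(n)$.
The argument also proves Theorem \ref{thm:sch}, with the homogeneous elements of $A$ in place of the tensors $p_h(H)$.
Indeed, contraction with $p_h(J)$ moves any tensor factor to the last position, so $A$ is closed under permuting factors. Thus $A$ contains the tensors of all matchings and is closed under the contraction in \eqref{eq:glue}.
The analogue of Lemma \ref{lem:stab} holds by the definition of $\stab(A)$, since a matrix that fixes $p_h(J)$ is orthogonal.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Dahl} A. Dahlqvist, Integration formulas for Brownian motion on classical compact Lie groups, arXiv:1212.5107.

\bibitem{DR} J. Draisma and G. Regts, Tensor invariants for certain subgroups of the orthogonal group, \emph{Journal of Algebraic Combinatorics} 38 (2013), 393--405.

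\bibitem{Ghosh} M. Ghosh, Hardness of approximation for polynomial optimization over sphere for linear programming relaxation hierarchy, arXiv:2611.08836.

\bibitem{HJ} P. de la Harpe and V.F.R. Jones, Graph invariants related to statistical mechanical models: examples and problems, \emph{Journal of Combinatorial Theory, Series B} 57 (1993), 207--227.

\bibitem{Iss} L. Isserlis, On a formula for the product-moment coefficient of any order of a normal frequency distribution in any number of variables, \emph{Biometrika} 12 (1918), 134--139.

\bibitem{Landau} E. Landau, \"Uber die Approximation einer stetigen Funktion durch eine ganze rationale Funktion, \emph{Rendiconti del Circolo Matematico di Palermo} 25 (1908), 337--345.

\bibitem{Mal} S. Malacarne, Woronowicz Tannaka--Krein duality and free orthogonal quantum groups, \emph{Mathematica Scandinavica} 122 (2018), 151--160.

\bibitem{MR} R.A.E. Mendes and M. Radeschi, Maximality of Laplacian algebras, with applications to invariant theory, arXiv:2012.07914.

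\bibitem{Regts} G. Regts, The rank of edge connection matrices and the dimension of algebras of invariant tensors, \emph{European Journal of Combinatorics} 33 (2012), 1167--1173.

\bibitem{Sch} A. Schrijver, Tensor subalgebras and first fundamental theorems in invariant theory, \emph{Journal of Algebra} 319 (2008), 1305--1319.

\bibitem{Szegedy} B. Szegedy, Edge coloring models and reflection positivity, \emph{Journal of the American Mathematical Society} 20 (2007), 969--988.

\bibitem{Young} B. Young, The converse of the real orthogonal Holant theorem, \emph{TheoretiCS} (2026), Article 15; arXiv:2409.06911.

\end{thebibliography}

\end{document}
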